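\documentclass[11pt]{article}

\usepackage[margin=0.875in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ncal}{\mathcal N}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{The MMSE Conjecture for Bounded Inputs with Polynomial Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

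\begin{document}
\maketitle

\begin{abstract}
Guo, Wu, Shamai, and Verd\'u conjectured that the minimum mean-square error in Gaussian noise, or equivalently the Fisher information along the heat flow, determines a law on $\R$ up to translation and reflection. We prove this for bounded laws whose mass near each endpoint of the support is at least a power of the distance to that endpoint. In particular, the conjecture holds for all finite alphabets. No symmetry, sign, or genericity condition is imposed, and the large-time asymptotic expansion of the Fisher information already suffices. The proof turns that expansion into exact relations among the complex zeros of the heat flow and continues them to negative signal-to-noise ratio, where the zeros form an approximate lattice.
\end{abstract}

\section{Introduction}

For a real random variable $X$ and an independent standard Gaussian $N$, let $f_t$ be the density of $X+\sqrt tN$, so that $\partial_tf_t=\frac12\partial_x^2f_t$. Set
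\[
 I_X(t)=\int_\R\frac{(\partial_xf_t)^2}{f_t}\dd x,
 \qquad
 \mmse_X(s)=\E\bigl(X-\E[X\mid\sqrt sX+N]\bigr)^2 .
\]
The Fisher information $I_X$ is twice the time derivative of the entropy of $f_t$, and
\begin{equation}\label{eq:I-mmse}
 I_X(t)=t^{-1}-t^{-2}\mmse_X(1/t).
\end{equation}
Call $X$ and $Y$ \emph{congruent} if $Y$ has the law of $c+X$ or of $c-X$ for some $c\in\R$. Congruent variables have the same Fisher information at all times. The \emph{MMSE conjecture} of Guo, Wu, Shamai, and Verd\'u \cite[Conjecture 1]{GWSV} is the converse:
\begin{equation}\label{eq:conj}
 I_X\equiv I_Y\quad\Longrightarrow\quad X\text{ and }Y\text{ are congruent}.
\end{equation}

This problem belongs to the circle of heat-flow conjectures surveyed by Ledoux \cite{LedouxReview}. The conjectures on signs of derivatives have recently been refuted: complete monotonicity on the line by Gu and Sellke \cite{GuSellke}, and log-convexity in dimension at least two by Zou, Fan, Gao, and Wang \cite{ZFGW}. Those results concern the shape of the profile $I_X$, whereas \eqref{eq:conj} asks how much of $X$ the profile retains.

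Earlier positive results use the Taylor coefficients of $\mmse_X$ at $s=0$. Ledoux \cite{Ledoux2016} showed that they determine each cumulant up to sign once the lower cumulants are known. This proves \eqref{eq:conj} among moment-determinate laws with nonnegative cumulants. Mansanarez, Poly, and Swan \cite{MPS} resolved the signs for symmetric moment-determinate laws under nonvanishing or sign conditions on the cumulants. Their criteria identify, for example, almost every symmetric finitely supported law among symmetric laws. To our knowledge, \eqref{eq:conj} has remained open even for finite alphabets.

\begin{definition}[Polynomial edges]
Let $X$ be bounded, and let $[x_-,x_+]$ be the smallest interval containing its support. We say that $X$ has polynomial edges if there is $C<\infty$ such that
\[
 \mathbb P(X\le x_-+p)\ge p^C,\qquad \mathbb P(X\ge x_+-p)\ge p^C
 \qquad\text{for all sufficiently small }p>0.
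\]
\end{definition}

The condition places no restriction on the law away from the two endpoints. It holds for finitely supported laws, beta laws, compactly supported piecewise polynomial densities, Bernoulli convolutions, and independent sums of these. Our main result proves the conjecture in this class.

\begin{theorem}[The Fisher-information profile determines the law]\label{thm:main}
Let $X$ and $Y$ be bounded random variables with polynomial edges. Suppose that
\begin{equation}\label{eq:hyp}
 I_X(t)-I_Y(t)=O(t^{-n})\qquad(t\to\infty)
\end{equation}
for every $n$. Then $X$ and $Y$ are congruent. In particular, they are congruent if they have the same MMSE function or the same entropy along the heat flow.
\end{theorem}

For finite alphabets, finitely many coefficients are enough.

\begin{corollary}[Finite alphabets]\label{cor:finite}
The MMSE conjecture holds for finitely supported laws. Moreover, for each $n$ there is $\ell(n)<\infty$ such that two laws with at most $n$ atoms are congruent whenever their MMSE functions have the same derivatives of orders $0,\dots,\ell(n)$ at $s=0$.
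\end{corollary}

The proof studies the zeros of $Z(u,S)=\E e^{uX+SX^2/2}$, where $S=-s$. The link between the expansion at $s=0$ and these zeros, including the Hermite splitting of multiple zeros, appears in Zhang's work on analyticity of the MMSE at zero signal-to-noise ratio \cite{Zhang}. We obtain from it exact relations, each with at most four terms, among the zeros belonging to $X,-X,Y,-Y$. The difficulty resembles phase retrieval: different zeros may select different orientations of $Y$, and a four-term relation selects none. We therefore continue the relations to large positive $S$. There the two edges dominate, and the relations can be interpolated. A differential equation then forces a single orientation near the edges, and a final argument propagates it to the whole support.

Section \ref{sec:zeros} derives the relations, and Section \ref{sec:transfer} transfers them to large $S$. Section \ref{sec:interp} interpolates them. Section \ref{sec:edges} recovers the edges of the law, and Section \ref{sec:interior} completes the proof. Section \ref{sec:open} lists the questions that remain.

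\section{Heat-flow Identities at Complex Zeros}\label{sec:zeros}

From now on $X$ and $Y$ satisfy the hypotheses of Theorem \ref{thm:main}. Their variances agree by \eqref{eq:I-mmse}, so we may assume that neither is constant. Let $\mu_1,\mu_2,\mu_3,\mu_4$ be the laws of $X,-X,Y,-Y$, with signs $\eps_1=\eps_2=1$ and $\eps_3=\eps_4=-1$. After translation, the convex hull of $\supp\mu_k$ is $[-a_k,a_k]$. Define the entire functions
\[
 Z_k(u,S)=\int e^{uy+Sy^2/2}\dd\mu_k(y),\qquad M_k(u)=Z_k(u,0).
\]
They satisfy $\partial_SZ_k=\frac12\partial_u^2Z_k$. Put
\[
 G=\sum_{k=1}^4\eps_k\left(\frac{(\partial_uZ_k)^2}{Z_k}-\partial_u^2Z_k\right).
\]
This function is even in $u$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{lemma}[Residue identity]\label{lem:residue}
If the circle $\Gamma$ contains no zero of $M_1M_2M_3M_4$, then
\[
 \oint_\Gamma G(u,S)e^{u^2/2S}\dd u=0\qquad\text{for all small }S\ne0.
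\]
\end{lemma}

\begin{proof}
Let $\gamma_s$ be the centered Gaussian density of variance $s$. The variable $sX+\sqrt sN$ has density $Z_1(u,-s)\gamma_s(u)$, and the conditional variance of $X$ given it is $\partial_u^2\log Z_1$. Hence
\begin{equation}\label{eq:G-int}
 \int_\R G(u,-s)\gamma_s(u)\dd u=2\mmse_Y(s)-2\mmse_X(s),
\end{equation}
which is $O(s^n)$ for every $n$. Since $|G|\le C\sum_kZ_k$ at real points, the part of the integral outside any neighborhood of $0$ is also $O(s^n)$. Writing $G(u,-s)=\sum g_{k,l}u^{2k}s^l$ near the origin, we obtain
\begin{equation}\label{eq:coeff}
 \sum_{k=0}^n(2k-1)!!\,g_{k,n-k}=0\qquad(n\ge0).
\end{equation}
For small $u$ and small $s\neq0$, termwise integration gives
\[
 U(u,s):=\int_0^uG(v,-s)e^{(u^2-v^2)/2s}\dd v
 =\sum_{j,n\ge0}\frac{u^{2j+1}s^{n-j}}{(2j+1)!!}\sum_{k\le\min(j,n)}(2k-1)!!\,g_{k,n-k}.
\]
By \eqref{eq:coeff}, no negative power of $s$ occurs.

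Continue $U$ in $u$ along a path to $\Gamma$ that avoids the zeros of the $M_k$, and then once around $\Gamma$. This is possible for all small $s\ne0$. The Laurent coefficients in $s$ are holomorphic in $u$, so every branch remains holomorphic at $s=0$. The two branches near a point of $\Gamma$ differ by $e^{u^2/2s}\oint_\Gamma G(v,-s)e^{-v^2/2s}\dd v$. This can be holomorphic at $s=0$ for two different values of $u^2$ only if the integral vanishes identically.
\end{proof}

\begin{proposition}[Groups of zeros]\label{prop:groups}
Fix $u_0\in\C$. For small $S\neq0$, the zeros of each $Z_k(\cdot,S)$ near $u_0$ are simple and holomorphic in $\sqrt S$. They can be partitioned into groups, each containing at most one zero $u_k(S)$ of each $Z_k$, such that
\begin{equation}\label{eq:group}
 \sum_{k}\eps_k\,\partial_uZ_k(u_k(S),S)\,e^{u_k(S)^2/2S}=0
\end{equation}
for every group, the sum running over its members. Moreover, the set $\{Z_k=\partial_uZ_k=0\}$ is discrete in $\C^2$.
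\end{proposition}

\begin{proof}
We may assume $u_0\ne0$, since $M_k(0)=1$. In terms of the probabilists' Hermite polynomials,
\[
 Z_k(u_0+\sigma h,-\sigma^2)=\sum_{n\ge0}\frac{M_k^{(n)}(u_0)}{n!}\sigma^n\mathrm{He}_n(h).
\]
The roots of $\mathrm{He}_m$ are real and simple. A zero of $M_k$ of order $m$ therefore splits into simple zeros $u_0+h\sigma+O(\sigma^2)$, holomorphic in $\sigma$, one for each root $h$ of $\mathrm{He}_m$. The same expansion at any other value of $S$ proves the last assertion.

Each such zero contributes the corresponding term of \eqref{eq:group} to the residues of $Ge^{u^2/2S}$. This term is $e^{-u_0^2/2\sigma^2}e^{-u_0h/\sigma}$ times a holomorphic function of $\sigma$, and by Lemma \ref{lem:residue} the terms sum to zero. For distinct real $h$, the functions $e^{-u_0h/\sigma}$ are linearly independent over holomorphic germs, as one sees by letting $u_0/\sigma\to+\infty$. We may thus group the zeros according to $h$.
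\end{proof}

We call $u_0$ the \emph{origin} of these groups.

\section{Transfer to Negative Signal-to-Noise Ratio}\label{sec:transfer}

We use two standard facts about subharmonic functions on a connected open set \cite[Section 3.2]{Hormander}. A sequence that is locally bounded above has a subsequence that either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}$, together with its gradients, to a subharmonic function. By Hartogs' lemma, a strict upper bound for the limit on a compact set eventually holds for the sequence. Below, $\dd A$ denotes planar area.

\subsection{Most zeros move slowly}

We do not control individual zeros, but a length--area argument controls most of them.

\begin{lemma}[Motion of the zeros]\label{lem:motion}
The function $M_k$ has $2a_kr/\pi+o(r)$ zeros in $|u|\le r$. As $R\to\infty$, there are angles $\vartheta_R\to0$ with the following property. All but $o(R)$ of the zeros starting in $|u|\le R$ continue as simple zeros along the segment from $S=0$ to $S=Re^{i\vartheta_R}$, and move by $o(R)$, uniformly.
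\end{lemma}

\begin{proof}
We omit the index $k$.

\emph{Step 1: counting.} The function $\Delta_0(u)=a|\re u|-\log|M(u)|$ is nonnegative, and superharmonic on each side of the imaginary axis. The edge condition gives $\Delta_0(\pm4R)=O(\log R)$. The Poisson inequality on the lines $\re u=\pm\eta$, $0<\eta\le2R$, then yields
\begin{equation}\label{eq:def}
 \int_{|u|\le2R}\Delta_0\dd A=O(R^2\log R).
\end{equation}
Thus $R^{-1}\log|M(Ru)|\to a|\re u|$ in $L^1_{\rm loc}$. Taking Laplacians proves the first assertion.

For $|S|\le R$, the identity $1=\E Z(\sqrt{-S}N,S)$ and the bound $|Z|\le e^{a|u|+a^2R/2}$ show that $\max_{|u|\le CR}|Z(u,S)|\ge\frac12$. By Jensen's formula, $Z(\cdot,S)$ has $O(R)$ zeros in $|u|\le2R$.

\emph{Step 2: the range $|S|\le R^{-4}$.} Suppose that $|u|\le2R$ and that $u$ is at distance at least $R^{-1/2}$ from the zeros of $M$. The Hadamard product and the inequality $|(1+z)e^{-z}|\le e^{|z|^2/2}$ give
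\[
 |M(u+v)/M(u)|\le\exp\bigl(CR^{3/2}|v|+CR^2|v|^2\bigr)\qquad(v\in\C).
\]
By the Schwarz lemma, the ratio is $1+O(R^{3/2}|v|)$ for $|v|\le R^{-3/2}$. Hence $Z(u,S)=\E M(u+\sqrt SN)=M(u)(1+o(1))\neq0$. The zeros therefore stay in a union of $O(R)$ discs of radius $R^{-1/2}$, and each moves by $O(\sqrt R)$.

\emph{Step 3: length and area.} Let $K\subset\{r/2\le|S|\le r\}$ with $r\le R$, and let $n_K(u)$ count the zeros of $Z(u,\cdot)$ in $K$. Sums below run over the zeros $u(S)$ in $|u|\le2R$. The area formula gives $\int_K\sum|u'(S)|^2\dd A=\int_{|u|\le2R}n_K\dd A$. By Step 1 and Cauchy--Schwarz,
\begin{equation}\label{eq:length}
 \int_K\sum|u'(S)|\frac{\dd A(S)}{|S|}\le C\left(R\int_{|u|\le2R}n_K\dd A\right)^{1/2}.
\end{equation}
Jensen's formula in $S$ gives $n_K(u)\le C(r+\Delta_0(u))$. Summing \eqref{eq:length} over dyadic annuli and using \eqref{eq:def}, we find that $R^{-4}\le|S|\le\eta R$ contributes at most $C\sqrt\eta R^2+o(R^2)$.

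On $\re S>0$, the function $R^{-1}\log|Z(Ru,RS)|$ is at most $a|\re u|+a^2\re S/2$, with asymptotic equality at $(\pm1,1)$. The majorant is harmonic on each side of $\re u=0$. By compactness and the maximum principle, it is the $L^1_{\rm loc}$ limit. Its Laplacian in $S$ vanishes. Consequently $\int n_K\dd A=o(R^3)$ for the part of the sector $|\arg S|\le1$ with $\eta R\le|S|\le R$, and this part contributes $o(R^2)$ to \eqref{eq:length}.

Let $\ell(\vartheta)$ be the total length of the trajectories in $|u|\le2R$, for all four functions, over the segment $\arg S=\vartheta$, $R^{-4}\le|S|\le R$. Since $\eta$ is arbitrary, $\int_{-1}^1\ell(\vartheta)\dd\vartheta=o(R^2)$. Choose $\vartheta_R\to0$ with $\ell(\vartheta_R)=o(R^2)$, avoiding the countably many rays that meet a multiple zero with $S\ne0$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The edge regime}

Split $\mu_k=\mu_k^++\mu_k^-$ into its parts on the two half-lines, sharing any atom at $0$ equally. Write $Z_k=Z_k^++Z_k^-$ accordingly. Let $m_k^\pm(p)$ be the $\mu_k^\pm$-mass within distance at most $p$ of $\pm a_k$.

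There is a sequence $R\to\infty$ along which
\begin{equation}\label{eq:scales}
 |\log m_k^\pm(p)-\log m_k^\pm(1/R)|\le C|\log(pR)|\qquad\text{for all }p>0.
\end{equation}
Indeed, $\chi(\tau)=-\sum_{k,\pm}\log m_k^\pm(e^{-\tau})$ is nonnegative, nondecreasing, and $O(\tau)$ as $\tau\to\infty$. The Hardy--Littlewood inequality for $\dd\chi$ on $(-\infty,3T]$ gives $\tau_0\in[T,2T]$ with $|\chi(\tau)-\chi(\tau_0)|\le C|\tau-\tau_0|$ for $\tau\le3T$. For $\tau>3T$ this follows from the growth bound. Each summand of $\chi$ is monotone, so $R=e^{\tau_0}$ satisfies \eqref{eq:scales}.

\emph{From now on $R$ runs through this sequence, and we pass to subsequences freely.} The measures with distribution functions $m_k^\pm(p/R)/m_k^\pm(1/R)$ have uniformly polynomial growth. They converge to nonzero positive measures on $[0,\infty)$, whose Laplace transforms we denote by $L_k^\pm$. Substituting $y=\pm(a_k-p/R)$, we get
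\begin{equation}\label{eq:edge}
 Z_k^\pm(Ru,RS)=m_k^\pm(1/R)\,e^{R(\pm a_ku+a_k^2S/2)}\bigl(L_k^\pm(a_kS\pm u)+o(1)\bigr)
\end{equation}
uniformly in a complex neighborhood of $(u,S)=(0,1)$. We take it so small that the limits have no zeros. Using the branches that are real at real points, put
\[
 w=\log(Z_k^+/Z_k^-),\qquad \rho_k=(Z_k^+Z_k^-)^{1/2},\qquad\text{so that}\qquad Z_k=2\rho_k\cosh(w/2).
\]
Then $w=2a_ku+O(\log R)$ and $\log\rho_k=a_k^2S/2+O(\log R)$. For a small constant $c_1$, we can therefore solve for $u=u_k(w,S)$ on $R\Omega$, where
\[
 \Omega=\{(w,S)\in\C^2:|w|<c_1,\ |S-1|<c_1\}.
\]
The required smallness of $c_1$ depends only on the two laws. Define
\[
 W_k(w,S)=\rho_k\,(\partial_uw)\,e^{u^2/2S}\Big|_{u=u_k(w,S)}.
\]
These functions are positive at real points. They satisfy $W_2(w,S)=W_1(-w,S)$, $W_4(w,S)=W_3(-w,S)$, and
\begin{equation}\label{eq:W}
 \log W_k=\frac{a_k^2S}2+\frac{w^2}{8a_k^2S}+O(\log|S|).
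\end{equation}

The functions $W_k$ and the estimate \eqref{eq:W} extend to
\begin{equation}\label{eq:ray}
 S\in[R,\infty),\qquad |w|\le cS/\log(eS/R).
\end{equation}
To see this, write $Z_k^\pm(u,S)=Z_k^\pm(0,S)e^{\pm a_ku}\E e^{\mp up}$, where $p\in[0,a_k]$ has law proportional to $e^{-S(a_kp-p^2/2)}\dd m_k^\pm(p)$. By \eqref{eq:scales},
\[
 \E e^{Sa_kp/4}\le C\,m_k^\pm(1/R)/m_k^\pm(1/S)\le C(S/R)^C.
\]
Jensen's inequality gives $|\E e^{\mp up}-1|\le\frac12$ for $|u|\le cS/\log(eS/R)$. Since $\log Z_k^\pm(0,S)=a_k^2S/2+O(\log S)$, the claim follows from Rouch\'e's theorem. The germ of $W_k$ at $w=0$ does not depend on $R$. For small $c_1$, the range \eqref{eq:ray} contains $|w|\le c_1R$ for every $S\ge R$.

The zeros of $Z_k$ in this regime correspond to the lattice
\[
 w_j=(2j+1)\pi i,\qquad j\in\Z,
\]
and at such a zero $\partial_uZ_k\,e^{u^2/2S}=i(-1)^jW_k(w_j,S)$.

Consider the groups with origin in $|u_0|\le c_2R$, where $c_2=\min\{1,c_1/(10\max_ka_k)\}$. The phrase \emph{almost all} will mean all but $o(R)$, and \emph{a positive proportion} will mean at least $cR$. By Lemma \ref{lem:motion} and analytic continuation of \eqref{eq:group}, almost every group gives a relation
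\begin{equation}\label{eq:lattice}
 \sum_k\eps_k(-1)^{j_k}W_k(w_{j_k},S)=0,\qquad w_{j_k}=2a_ku_0+o(R),
\end{equation}
valid for $|S-R|<c_1R$ and for all real $S\ge R$. After discarding $o(R)$ further groups with small origin, we may assume that $w_{j_k}/(2a_ku_0)\to1$ and $|u_0|\to\infty$, uniformly. In particular, the points $w_{j_k}$ of a group lie on the same half of the imaginary axis.

\section{Interpolation of the Lattice Relations}\label{sec:interp}

\subsection{Calculus modulo exponentially small functions}

Let $\varphi=\varphi_R$ be a sequence of functions, holomorphic near $RK$ for each compact $K\subset\Omega$ and all large $R$. We call it
\begin{itemize}[itemsep=0pt]
\item \emph{tame} if $\sup_{RK}|\varphi|\le e^{o(R)}$ for each $K$;
\item \emph{negligible} if $\sup_{RK}|\varphi|\le e^{-c_KR}$ for each $K$ and all large $R$, with $c_K>0$;
\item \emph{substantial} if it is tame and $R^{-1}\log|\varphi(R\,\cdot)|\to0$ in $L^1_{\rm loc}(\Omega)$.
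\end{itemize}
We write $\varphi\approx\psi$ if $\varphi-\psi$ is negligible. Tame sequences form a ring, negligible sequences form an ideal in it, and both are preserved by differentiation. By subharmonic compactness and the maximum principle, \emph{every tame sequence is negligible or substantial along a subsequence}. It follows that a substantial factor can be cancelled from a relation $\varphi\psi\approx0$.

If $\varphi$ is substantial, convergence of the gradients shows that $\nabla\varphi/\varphi\to0$ in mean on $RK$. Integrating along segments, we obtain, for each fixed $z\in\C$,
\begin{equation}\label{eq:slow}
 \frac{\partial_S\varphi}{\varphi}\to0,\qquad\frac{\varphi(w+z,S)}{\varphi(w,S)}\to1\qquad\text{in normalized measure on }RK.
\end{equation}

\begin{lemma}[Values on the lattice]\label{lem:lattice}
Consider the lattice points with $|w_j|\le c_1R/2$.
\begin{enumerate}[label=(\alph*)]
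\item If $\varphi$ is substantial, there are $S=R+o(R)$ and a set containing almost all indices such that, uniformly for $j,j'$ in this set,
\[
 \log|\varphi(w_j,S)|=o(R),\qquad \log|\varphi(w_j,S)|-\log|\varphi(w_{j'},S)|=o(1)\,|j-j'|.
\]
\item If $\varphi$ is tame and $\sup_{|S-R|\le cR}|\varphi(w_j,S)|\le e^{-cR}$ for a positive proportion of $j$, then $\varphi\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from (a) and the dichotomy above. For (a), Fubini's theorem gives $S=R+o(R)$ with $R^{-1}\log|\varphi(R\,\cdot,S)|\to0$ in $L^1_{\rm loc}$. Then $\varphi(\cdot,S)$ has $n=o(R)$ zeros $\zeta$ in $|w|\le\frac34c_1R$. On $|w|\le\frac23c_1R$, the function $\log|\varphi|$ differs from $\sum\log(|w-\zeta|/R)$ by a harmonic function of size $o(R)$ and gradient $o(1)$. On the imaginary axis this sum is unchanged if zeros are reflected across the axis, so we may assume $\re\zeta\le0$.

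The function $F(w)=\sum(w-\zeta)^{-1}$ is then, in the right half-plane, the Cauchy transform of a positive measure of mass $n$ on the axis. By the weak-type inequality \cite[Chapter III]{Garnett}, its nontangential maximal function is at most $\eta$ outside a set of length $O(n/\eta)$. Choose $\eta\to0$ with $n/\eta=o(R)$, and call the remaining points $iy$ good.

At a good point, $\sum|iy+1-\zeta|^{-2}\le\re F(iy+1)\le\eta$. Hence $F=O(\eta)$ within distance $2$ of $iy$. Keep the lattice points within distance $1$ of a good point. Joining two of them through the corresponding nontangential cones proves the second estimate. The first follows from it, because $\sum\log(|iy-\zeta|/R)$ has mean absolute value $O(n)$ on the segment.
\end{proof}

\subsection{Matching the indices}

The relations \eqref{eq:lattice} cannot yet be interpolated, since their indices are known only up to $o(R)$. Put
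\[
 E_X=\tfrac12(W_1+W_2),\qquad E_Y=\tfrac12(W_3+W_4),\qquad g(w,S)=e^{S/2+w^2/8S}.
\]

\begin{proposition}[Equality of the even parts]\label{prop:even}
One has $a_1=a_3$. Normalize this common value to be $1$. In almost every group, the indices $j_k$ with $k\le2$ and those with $k\ge3$ form the same multiset. Moreover, $E_X/g\approx E_Y/g$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit $S\to+\infty$ for one group.} Define the signed measures
\[
 \alpha=\sum_{k\le2}(-1)^{j_k}\delta_{w_{j_k}},\qquad\beta=\sum_{k\ge3}(-1)^{j_k}\delta_{w_{j_k}}.
\]
For real $S$, the real part of \eqref{eq:lattice} is
\begin{equation}\label{eq:real}
 \int E_X(w,S)\dd\alpha(w)=\int E_Y(w,S)\dd\beta(w).
\end{equation}
By analyticity, this also holds for $|S-R|<c_1R$. By \eqref{eq:W}, \eqref{eq:ray}, and the Schwarz lemma, the even function $e^{-w^2/(8a_1^2S)}E_X(w,S)/E_X(0,S)$ is bounded on $|w|\le S/\log^2S$ as $S\to\infty$. Cauchy's estimates give, for fixed $w$,
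\begin{equation}\label{eq:gauss}
 E_X(w,S)=E_X(0,S)\bigl(e^{\tau_Xw^2}+O(S^{-7/2})\bigr),\qquad \tau_X=\frac1{8a_1^2S}+O(S^{-3/2}),
\end{equation}
where $\tau_X$ depends only on $S$. The same holds for $Y$.

Suppose the group has a member with $k\le2$, and set $j_1=j_2$ if it has only one. With $\zeta_k=w_{j_k}^2$,
\[
 \int e^{\tau w^2}\dd\alpha=n_\alpha\tau^{\iota_\alpha}\exp\bigl(c_\alpha\tau+v_\alpha\tau^2+O(\tau^4)\bigr),\qquad c_\alpha=\tfrac12(\zeta_1+\zeta_2).
\]
If $j_1-j_2$ is even, then $\iota_\alpha=0$, $|n_\alpha|\in\{1,2\}$, and $v_\alpha=(\zeta_1-\zeta_2)^2/8$. If it is odd, then $\iota_\alpha=1$, $|n_\alpha|=|\zeta_1-\zeta_2|\neq0$, and $v_\alpha=(\zeta_1-\zeta_2)^2/24$. We use the same notation for $\beta$.

The left side of \eqref{eq:real} thus has modulus $e^{a_1^2S/2+O(\log S)}$, and similarly for the right side. So every group has members on both sides, and $a_1=a_3$. Rescaling $X$ and $Y$ at the outset, we assume $a_k=1$ from now on.

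\emph{Step 2: comparison of groups.} Taking logarithms in \eqref{eq:real} gives
\[
 \log\frac{E_Y(0,S)\tau_Y^{\iota_\beta}}{E_X(0,S)\tau_X^{\iota_\alpha}}
 =\log\frac{n_\alpha}{n_\beta}+(c_\alpha-c_\beta)\tau_Y+c_\alpha(\tau_X-\tau_Y)+\frac{v_\alpha-v_\beta}{64S^2}+o(S^{-2}).
\]
The left side depends only on the type $(\iota_\alpha,\iota_\beta)$. Subtract these expansions for two groups of the same type, possibly coming from different values of $R$. We find that $n_\alpha/n_\beta$ and $c_\alpha-c_\beta$ are constant within each type, and that $v_\alpha-v_\beta$ is an affine function of $c_\alpha$.

For large $R$, the first fact forces $\iota_\alpha=\iota_\beta$, because a nonzero difference $\zeta_1-\zeta_2$ or $\zeta_3-\zeta_4$ tends to infinity. Put $y_k=|2j_k+1|$ and
\[
 m=|y_1-y_2|,\qquad m'=|y_3-y_4|,\qquad T=2(y_1^2+y_2^2).
\]
The other two facts give $2(y_3^2+y_4^2)=T+O(1)$ and
\[
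 m^2(T-m^2)-m'^2(T-m'^2)=(m^2-m'^2)(T-m^2-m'^2)=O(T).
\]
Since $m^2+m'^2=o(T)$, we get $m^2-m'^2=O(1)$. Then $(y_1+y_2)^2-(y_3+y_4)^2=O(1)$, so $y_1+y_2=y_3+y_4$ for large $R$. If $m=m'$, the measures $\alpha$ and $\beta$ have the same support. Otherwise $m$ and $m'$ are bounded independently of $R$.

\emph{Step 3: almost no group has $m\ne m'$.} If this failed, one pattern of index differences would occur for a positive proportion of groups. Let $\mathsf T\varphi(w)=-\varphi(w+2\pi i)$. By \eqref{eq:real} and Lemma \ref{lem:lattice}(b),
\[
 \bigl(P(\mathsf T)E_X-Q(\mathsf T)E_Y\bigr)/g\approx0,
\]
where each of the polynomials $P,Q$ is a sum of one or two powers. On the unit circle, $P$ has $m/2$ zeros and $Q$ has $m'/2$, none of them at $1$.

Evaluate at $(w,S)=(2\theta R,R)$ with $\theta>0$ small. By \eqref{eq:W} and Cauchy's estimates, $\mathsf T$ multiplies each $W_k$ there by $-e^{i\pi\theta}+o(1)$. Since the $W_k$ are positive, $E_Y/E_X\to(P/Q)(-e^{i\pi\theta})$. On the other hand, \eqref{eq:edge} gives
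\[
 \frac{W_k}g=(2+o(1))\bigl(m_k^+(1/R)L_k^+(1+\theta)\bigr)^{\frac{1-\theta}2}\bigl(m_k^-(1/R)L_k^-(1-\theta)\bigr)^{\frac{1+\theta}2}.
\]
Along a subsequence, therefore, $E_Y/E_X=e^{p_R+q_R\theta}(\omega(\theta)+o(1))$ for small $\theta>0$. Here $p_R,q_R$ are real, and $\omega$ is positive and real analytic on all of $(-1,1)$. The numbers $p_R,q_R$ must converge. By analytic continuation, $(P/Q)(-e^{i\pi\theta})$ has no zero or pole for $-1<\theta<1$. Hence $m=m'$, a contradiction.

\emph{Step 4: the multisets agree.} For almost every group, $\alpha$ and $\beta$ now have the same support. Thus $\alpha=\lambda\beta$, where $\lambda$ is the number of members with $k\le2$ divided by the number with $k\ge3$. By Step 2, $\lambda=\lim_{S\to\infty}E_Y(0,S)/E_X(0,S)$ is the same for all these groups. The four functions $M_k$ have the same zero density by Lemma \ref{lem:motion}, so $\lambda=1$.

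\emph{Step 5: interpolation.} Suppose that $\varphi=(E_X-E_Y)/g$ is substantial, and take $S$ as in Lemma \ref{lem:lattice}(a). Each index occurs in at most four groups. So some group with $\alpha=\beta$ and $|u_0|\ge c_2R/2$ has all its indices in the set given by that lemma. By \eqref{eq:real}, either $\varphi(w_j,S)=0$ for one of them, or $|g\varphi|$ takes the same value at two distinct points $w_j,w_{j'}$. In the second case,
\[
 \bigl|\log|\varphi(w_j,S)|-\log|\varphi(w_{j'},S)|\bigr|=|w_j^2-w_{j'}^2|\,\re\frac1{8S}\ge c|j-j'|.
\]
Both cases contradict the lemma.
\end{proof}

\section{Recovery of the Edges}\label{sec:edges}

We next show that the even part of $W_1$ determines $W_1$ up to reflection, modulo exponentially small errors. The tool is a differential equation for a primitive of $W_k$.

\subsection{The equation for the critical values}

Put $x=u/S$ and $t=-1/S$. The functions
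\[
 f_k^\pm=\sqrt S\int e^{S(x+y)^2/2}\dd\mu_k^\pm(y)=\sqrt Se^{u^2/2S}Z_k^\pm,\qquad
 F_k^\pm=\sqrt S\int\!\!\int_0^{x+y}e^{Sz^2/2}\dd z\dd\mu_k^\pm(y)
\]
solve the heat equation in $(x,t)$, and $\partial_xF_k^\pm=f_k^\pm$. Let $x_k=u_k(w,S)/S$, and define, with the right sides evaluated at $x_k$,
\[
 h_k(w,S)=e^{-w/2}F_k^+-e^{w/2}F_k^-,\qquad r_k(w,S)=(f_k^+f_k^-)^{1/2}.
\]
Then $h_2(w,S)=h_1(-w,S)$ and $h_4(w,S)=h_3(-w,S)$. We omit $k$ for the moment. Since $x_k$ is a critical point of $e^{-w/2}F^+-e^{w/2}F^-$, differentiation in the coordinates $(w,t)$ gives
\begin{equation}\label{eq:h}
 2h_t=r/x_w,\qquad \tfrac14h-h_{ww}=rx_w,\qquad\text{and hence}\qquad h_S=W/(2\sqrt S).
\end{equation}
The integrals in \eqref{eq:edge} concentrate at the edges, so $F^\pm=(1+o(1))f^\pm/(S(x\pm1))$. Thus $h=(2+o(1))\,r/(S(1-x^2))$. In particular, $\Lambda_k=\log h_k$ is holomorphic on $R\Omega$, and
\begin{equation}\label{eq:Lambda}
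 \Lambda_k=S/2+w^2/8S+O(\log R).
\end{equation}
For fixed coefficients $b_k$, we have
\begin{equation}\label{eq:W-to-h}
 \sum b_kW_k/g\approx0\quad\Longrightarrow\quad\sum b_kh_k/g\approx0.
\end{equation}
Indeed, the second sum $\psi$ satisfies $\psi_S+(\frac12-w^2/8S^2)\psi\approx0$, so it cannot be substantial by \eqref{eq:slow}.

Set
\begin{equation}\label{eq:qJ}
 q=S^2x_w^2=\frac{\frac14-\Lambda_w^2-\Lambda_{ww}}{2\Lambda_S},\qquad J=2\Lambda+2\log\Lambda_S+\tfrac12\log q.
\end{equation}
By \eqref{eq:h}, $J$ differs from $\log(r^2/x_w)$ by a function of $S$. The heat equations for $f^\pm=re^{\pm w/2}$ imply $r^2w_t=\frac12(r^2w_x)_x$ in the coordinates $(x,t)$. In the coordinates $(w,t)$, this reads
\begin{equation}\label{eq:xt}
 x_t=-J_w/(2x_w).
\end{equation}
Differentiating in $w$ and multiplying by $2x_w$, we obtain
\begin{equation}\label{eq:PDE}
 \Pcal[\Lambda]:=q_S-\frac{2q}S+J_{ww}-\frac{q_wJ_w}{2q}=0.
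\end{equation}

We regard $\Pcal$ as a function of $1/S$ and of the derivatives of $\Lambda$ of orders one to four. It is invariant under $w\mapsto-w$. It is holomorphic near the \emph{base point}, at which $1/S=0$, $\Lambda_S=\frac12$, and all other derivatives vanish. By \eqref{eq:Lambda}, the derivatives of each $\Lambda_k$ tend to this point when $w=o(R)$. Two direct computations with $1/S=0$ will be used:
\begin{align}
 \Pcal[S/2+\theta D(w)]&=2\theta(D''-D'''')+O(\theta^2),\label{eq:lin}\\
 \Pcal[S/2+\theta w-\log\cosh\theta w]\big|_{w=0}&=-2\theta^2+O(\theta^4).\label{eq:quad}
\end{align}

\subsection{Choice of an orientation}

\begin{proposition}[One orientation]\label{prop:orient}
Along a subsequence, $\Lambda_1\approx\Lambda_3$ or $\Lambda_1\approx\Lambda_4$.
\end{proposition}

\begin{proof}
Let $H_X=\frac12(h_1+h_2)$ and $H_Y=\frac12(h_3+h_4)$. Proposition \ref{prop:even} and \eqref{eq:W-to-h} give $H_X/g\approx H_Y/g$. In particular, $D_l=\Lambda_1-\Lambda_l$ is exponentially small on the line $w=0$ for $l=3,4$. Suppose that both $D_3$ and $D_4$ are substantial.

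\emph{Step 1: a good point on the line $w=0$.} Put
\[
 \Ncal_l(S)=\max_{|w|\le c_1R/2}|D_l(w,S)|e^{-|w|/2}.
\]
The function $\log\Ncal_l$ is subharmonic, and $R^{-1}\log\Ncal_l(R\,\cdot)\to0$ in $L^1_{\rm loc}$. Its Riesz measure $\nu_l$ on $|S-R|\le c_1R/2$ therefore has mass $o(R)$. For $|S-R|\le c_1R/4$ and $|\sigma|\le c_1R/8$, the Riesz decomposition gives
\[
 \log\Ncal_l(S+\sigma)-\log\Ncal_l(S)\le|\sigma|\left(\int\frac{\dd\nu_l(\zeta)}{|S-\zeta|}+o(1)\right).
\]
The integral has mean $o(1)$ in $S$. We may thus fix $S=S_R$ such that, for both values of $l$,
\[
 \log\Ncal_l(S)=o(R),\qquad\Ncal_l(S+\sigma)\le e^{o(1)|\sigma|}\Ncal_l(S).
\]

The maximum defining $\Ncal_l(S)$ is attained at some $w_*=o(R)$, and
\[
 \left|\frac{D_l(w_*+w,S+\sigma)}{D_l(w_*,S)}\right|\le\exp\Bigl(\tfrac12(|w_*+w|-|w_*|)+o(1)|\sigma|\Bigr).
\]
These quotients converge along a subsequence to an entire function $D$ with $D(0,0)=1$. It is bounded in $\sigma$, hence independent of $\sigma$, and $|D(w)|\le e^{|w|/2}$. Subtracting the equations \eqref{eq:PDE} for $\Lambda_1$ and $\Lambda_l$ gives a linear equation for $D_l$. By \eqref{eq:lin}, its limit is $D''=D''''$. The growth bound excludes $e^{\pm w}$, so $D$ is affine.

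If $w_*$ were unbounded, the displayed inequality would make $D$ tend to zero along a ray, which is impossible. So $w_*$ is bounded. Since $D_l(0,S)$ is exponentially small, we conclude that
\begin{equation}\label{eq:linear}
 D_l(w,S+\sigma)=\delta_l\,(w+o(1)),\qquad \log|\delta_l|=o(R),
\end{equation}
locally uniformly in $(w,\sigma)\in\C^2$, for suitable numbers $\delta_3,\delta_4$.

\emph{Step 2: the quadratic term.} Let $\Theta_X,\Theta_Y$ be the odd parts in $w$ of $\Lambda_1,\Lambda_3$. Near $(0,S)$,
\[
 \Lambda_1=\log H_X+\Theta_X-\log\cosh\Theta_X,
\]
and likewise for $\Lambda_3$. At $(0,S)$, equation \eqref{eq:PDE} therefore takes the form
\[
 \Phi(\mathbf e_X,\mathbf v_X)=0=\Phi(\mathbf e_Y,\mathbf v_Y).
\]
Here $\mathbf e$ lists $1/S$ and the derivatives of $\log H$, while $\mathbf v$ lists the derivatives of $\Theta$, beginning with $\Theta_w$. The fixed holomorphic function $\Phi$ is even in $\mathbf v$, by the symmetry of $\Pcal$. Its second derivative in the first coordinate of $\mathbf v$ equals $-4$ at the base point, by \eqref{eq:quad}.

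We have $\mathbf e_X-\mathbf e_Y=O(e^{-cR})$. Put $\mathbf p=\frac12(\mathbf v_X+\mathbf v_Y)$ and $\mathbf r=\frac12(\mathbf v_X-\mathbf v_Y)$. The odd parts of $D_3$ and $D_4$ are $\Theta_X-\Theta_Y$ and $\Theta_X+\Theta_Y$. Hence \eqref{eq:linear} gives
\[
 2\mathbf r=\delta_3\bigl((1,0,\dots,0)+o(1)\bigr),\qquad2\mathbf p=\delta_4\bigl((1,0,\dots,0)+o(1)\bigr).
\]
By evenness,
\begin{align*}
 O(e^{-cR})&=\Phi(\mathbf e_X,\mathbf p+\mathbf r)-\Phi(\mathbf e_X,\mathbf p-\mathbf r)\\
 &=\frac12\int_{-1}^1\!\int_{-1}^1\nabla_{\mathbf v}^2\Phi(\mathbf e_X,\xi\mathbf p+\eta\mathbf r)[\mathbf p,\mathbf r]\dd\xi\dd\eta
 =-(2+o(1))\,\delta_3\delta_4 .
\end{align*}
This contradicts $\log|\delta_3\delta_4|=o(R)$.
\end{proof}

The next lemma converts exponential smallness along our sequence of scales into an exact statement.

\begin{lemma}[Return to a fixed scale]\label{lem:return}
Let $\Psi_R$ be uniformly bounded and holomorphic on $\re S>0$, with $|\Psi_R|\le e^{-cR}$ on $|S-R|\le cR$. If $\Psi_R$ converges pointwise to the Laplace transform of a finite signed measure on $[0,\infty)$, then this measure vanishes near $0$.
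\end{lemma}

\begin{proof}
Normalize so that $|\Psi_R|\le1$. Outside the disc, the maximum principle gives $\log|\Psi_R(S)|\le-c'R\log|(R+S)/(R-S)|$ for some $c'>0$. The limit is thus bounded by $e^{-2c'\re S}$, and the Paley--Wiener theorem applies.
\end{proof}

\begin{proposition}[Equality near the edges]\label{prop:edges}
If $\Lambda_1\approx\Lambda_3$, then $\mu_1=\mu_3$ near $1$ and near $-1$.
\end{proposition}

\begin{proof}
Equations \eqref{eq:h}, \eqref{eq:qJ}, and \eqref{eq:xt} express $x_w$, $x_t$, and $\log r$ in terms of $\Lambda$. The square root is fixed by $Sx_w=\frac12+o(1)$. Hence $\log r_1\approx\log r_3$ and $x_1-x_3\approx\xi_R$ for real constants $\xi_R\to0$. Evaluating $f_k^\pm=r_ke^{\pm w/2}$ where $x_3=0$, we see that
\[
 \Psi_R(S)=e^{-S(1+|\xi_R|)^2/2}\left(\int e^{S(y+\xi_R)^2/2}\dd\mu_1^\pm(y)-\int e^{Sy^2/2}\dd\mu_3^\pm(y)\right)
\]
satisfies the hypotheses of Lemma \ref{lem:return}. Its limit is $\int e^{-S(1-y^2)/2}\dd(\mu_1^\pm-\mu_3^\pm)(y)$, and the claim follows.
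\end{proof}

\section{From the Edges to the Whole Support}\label{sec:interior}

By Proposition \ref{prop:even}, almost every group has either four members or one member on each side. Groups with four members will be handled by counting zeros. We first treat the other kind.

\begin{proposition}[Rigidity of two-term relations]\label{prop:two}
If a positive proportion of the groups consist of one zero of $Z_1$ and one zero of $Z_3$, then $\mu_1=\mu_3$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:even}, $W_1(w_j,\cdot)=W_3(w_j,\cdot)$ for $j$ in a set $\mathcal J$ of at least $cR$ indices. Lemma \ref{lem:lattice}(b) and \eqref{eq:W-to-h} give $\Lambda_1\approx\Lambda_3$. By Proposition \ref{prop:edges}, $\nu=\mu_1-\mu_3$ is supported in $(-1,1)$.

Suppose that $\nu\neq0$, and let $b=\max\{|y|:y\in\supp\nu\}$. Then $0<b<1$, because $\nu$ has total mass zero. We assume $b\in\supp\nu$, the other case being symmetric. Since $b$ depends only on the laws, we may also assume that $c_1$ was chosen small compared with $b$ and $1-b$. Put $\kappa=(b^2-1)/2$ and
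\[
 V^\pm(u,S)=\int_{\pm y>0}e^{uy+Sy^2/2}\,\nu((y,\infty))\dd y,\qquad
 A^\pm(w,S)=\frac{V^\pm}{\rho_1e^{\pm bw/2+\kappa S}}\bigg|_{u=u_1(w,S)} .
\]
Both $A^\pm$ are tame. If $A^+$ were negligible, Lemma \ref{lem:return} applied to $e^{-b^2S/2}V^+(0,S)$ would show that $\nu$ vanishes near $b$. Thus $A^+$ is substantial.

\emph{Step 1: linearization.} Let $F_k=F_k^++F_k^-$. At $w=w_j$, the point $x_k$ is a critical point of $F_k$, and $h_k=e^{-w_j/2}F_k(x_k)$. By \eqref{eq:h}, $C_j=F_1(x_1)-F_3(x_3)$ is independent of $S$ for $j\in\mathcal J$. The ratios $Z_1^\pm/Z_3^\pm$ differ from $1$ by at most $e^{\kappa R+O(c_1R)}$, and the same bound follows for $|x_1-x_3|$. Since $x_3$ is critical,
\[
 |F_3(x_1)-F_3(x_3)|\le e^{R/2+2\kappa R+O(c_1R)}\le e^{-cR}|r_1e^{\kappa S}|.
\]
Integration by parts gives $F_1-F_3=\sqrt Se^{u^2/2S}(V^++V^-)$. Therefore, at $(w_j,S)$,
\[
 C_j=r_1e^{\kappa S}\bigl(e^{bw_j/2}A^++e^{-bw_j/2}A^-+O(e^{-cR})\bigr).
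\]
Here $\log|r_1e^{\kappa S}|=\re(b^2S/2-|w_j|^2/8S)+o(R)$. Taking $S=(1-c_1/2)R$ shows that $C_j$ is exponentially smaller than this factor is for $S$ near $R$. Thus
\begin{equation}\label{eq:A}
 e^{bw_j}A^+(w_j,S)+A^-(w_j,S)=O(e^{-cR})\qquad(j\in\mathcal J,\ |S-R|\le cR).
\end{equation}
By Lemma \ref{lem:lattice}(b), $A^-$ is substantial as well.

\emph{Step 2: proportionality.} For some fixed $n\ge1$, a positive proportion of indices satisfy $j,j+n\in\mathcal J$. By \eqref{eq:A} and Lemma \ref{lem:lattice}(b),
\[
 e^{2\pi ibn}A^+(w+2\pi in,S)A^-(w,S)\approx A^+(w,S)A^-(w+2\pi in,S).
\]
Now \eqref{eq:slow} gives $e^{2\pi ibn}=1$. So $e^{bw_j}$ takes finitely many values, and one value $\zeta$ occurs for a positive proportion of $j\in\mathcal J$. Another application of Lemma \ref{lem:lattice}(b) yields $A^-\approx-\zeta A^+$.

\emph{Step 3: an overdetermined system.} Here $w,\rho,q$ refer to $\mu_1$, and $q=u_w^2$. If $V_S=\frac12V_{uu}$, then in the coordinates $(w,S)$ the quotient $\psi=V/\rho$ solves $q\psi_S=\frac12(\psi_{ww}-\psi/4)$. The lower-order coefficients are determined by the two solutions $\psi=e^{\pm w/2}$. Applied to $V^\pm$, this gives
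\[
 q(A^\pm_S+\kappa A^\pm)=\tfrac12(A^\pm_{ww}\pm bA^\pm_w)+\tfrac14\kappa A^\pm .
\]
By Step 2, $A=A^+$ satisfies both equations up to negligible errors. Hence
\[
 A_w\approx0,\qquad q(A_S+\kappa A)\approx\tfrac14\kappa A.
\]
Differentiating the second relation in $w$ and multiplying by $q$ gives $\kappa q_wA\approx0$, so $q_w\approx0$.

Return to the coordinates $(u,S)$. We have shown that $w_{uu}\approx0$. Differentiating $w_S=\frac12w_{uu}+(\log\rho)_uw_u$ twice in $u$ gives $(\log\rho)_{uuu}\approx0$. Thus
\[
 v:=\partial_u(\log\rho+bw/2)=b+O(R^{-1}\log R)
\]
satisfies $v_{uu}\approx0$. Insert $V^+=\rho e^{bw/2+\kappa S}A$ into the heat equation, divide by $\rho e^{bw/2+\kappa S}$, and differentiate in $u$. Since $A_u\approx0$, cancelling $A$ leaves $v_S\approx vv_u$. It follows that $(v_u)_S\approx v_u^2$ and $(1/v)_{SS}\approx0$.

Near $S=R$, therefore, $1/v(0,S)=p_R+q_RS+O(e^{-cR})$, with $p_R\to1/b$ and $Rq_R\to0$. Using $A_u\approx0$ once more, we see that
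\[
 \Psi_R(S)=\frac{e^{-b^2S/2}}{1+S/R}\Bigl((p_R+q_RS)\,\partial_uV^+(0,S)-V^+(0,S)\Bigr)
\]
satisfies the hypotheses of Lemma \ref{lem:return}. Its limit is
\[
 \int_0^be^{-S(b^2-y^2)/2}\,(y/b-1)\,\nu((y,\infty))\dd y.
\]
Hence $\nu((y,\infty))=0$ for almost every $y$ near $b$, contradicting $b\in\supp\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that, along a subsequence, a positive proportion of the groups have one member on each side. After replacing $X$ by $-X$ or $Y$ by $-Y$ if necessary, Proposition \ref{prop:two} applies, and $X$ and $Y$ are congruent.

Otherwise almost all groups have four members. By Propositions \ref{prop:orient} and \ref{prop:edges}, after possibly replacing $Y$ by $-Y$, the measure $\mu_1-\mu_3$ is supported in $[-b,b]$ for some $b<1$. Thus $|M_1(u)-M_3(u)|\le2e^{b|\re u|}$.

Suppose that $M_1\ne M_3$, and let $n(r)$ count the zeros of $M_1-M_3$ in $0<|u|\le r$. At each $u_0$, both $M_1$ and $M_3$ vanish to order at least the number of four-member groups with origin $u_0$. Lemma \ref{lem:motion} therefore gives $n(r)\ge2r/\pi-o(R)$ for $r\le c_2R$. By Jensen's formula,
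\[
 \frac{2c_2R}\pi-o(R)\le\int_0^{c_2R}\frac{n(r)}r\dd r\le\frac{2bc_2R}\pi+O(1).
\]
This is impossible for large $R$. Hence $M_1=M_3$, and so $\mu_1=\mu_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Finitely supported laws have polynomial edges, which gives the first assertion. By the expansion of \eqref{eq:G-int}, the Taylor coefficients of $\mmse_X-\mmse_Y$ at $0$ are polynomials in the moments. For laws with at most $n$ atoms, they are thus polynomials in the $4n$ positions and weights. By Hilbert's basis theorem, the coefficients of orders up to some $\ell(n)$ generate the same ideal as all of them. Their vanishing implies \eqref{eq:hyp}, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

Among bounded laws with polynomial edges, and in particular among finite alphabets, the large-time expansion of the Fisher information determines the law up to translation and reflection. Three questions are left unanswered by our proof.
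\begin{enumerate}[label=(\roman*)]
\item Does Theorem \ref{thm:main} hold for all bounded laws, or for all sub-Gaussian laws? We need the edge condition for both $X$ and $Y$. Its main role is to provide the zero-free region \eqref{eq:edge}, which we cannot guarantee when a law is flat to infinite order at an endpoint.
\item What is the least possible $\ell(n)$ in Corollary \ref{cor:finite}? Our argument gives no explicit bound.
\item Is there a quantitative version, bounding the distance between two congruence classes in terms of the difference of their MMSE functions?
\end{enumerate}

\end{document}
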